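\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{define}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\wE}{\widetilde{E}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\Em}{\widetilde{E}_{\min}}
\newcommand{\dun}{\partial_1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{L^2_{\mathrm{curl}}}
\DeclareMathOperator{\dive}{div}

\title{A short construction of small traveling waves\\ for the Euler-Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Audiard proved that the two-dimensional Euler-Korteweg system has traveling waves of every small
momentum, which minimize a modified energy, and he gave sharp bounds on their energy and speed.
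We give a short self-contained proof of this theorem by direct minimization on the plane. A scaling
inequality yields both the compactness of minimizing sequences and the bounds on the speed.
Completing a square yields both their non-vanishing and the sharp lower bound on the energy.
No approximate problem, profile decomposition or KP-I solitary wave is used.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme d'Audiard sur les ondes progressives de petit moment
du syst\`eme d'Euler-Korteweg en dimension deux, estimations de l'\'energie et de la vitesse
comprises. La minimisation se fait directement dans le plan, gr\^ace \`a un changement d'\'echelle
et \`a une mise sous forme de carr\'e.
\end{abstract}

\tableofcontents

\section{Introduction}
The density $\rho>0$ and the velocity $u$ of an inviscid fluid with internal capillarity obey the
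Euler-Korteweg system
\begin{equation}\label{EK}
\left\{
\begin{array}{l}
\partial_t\rho+\dive(\rho u)=0,\\[1mm]
\partial_t u+u\cdot\nabla u+\nabla g(\rho)
=\nabla\big(K(\rho)\Delta\rho+\frac12K'(\rho)|\nabla\rho|^2\big).
\end{array}
\right.
\end{equation}
We work in $\R^2$, with $g$ and $K$ smooth on $(0,\infty)$ and $K>0$. We fix a density $\rho_0>0$
such that $g'(\rho_0)>0$, and denote by $c_s=\sqrt{\rho_0g'(\rho_0)}$ the speed of sound. Since only
$\nabla g(\rho)$ appears in \eqref{EK}, we may assume $g(\rho_0)=0$. A potential flow
$u=\nabla\phi$ that travels at speed $c$ along the $x_1$ axis is then given by a solution of
\begin{equation}\label{TW}
\left\{
\begin{array}{l}
-c\dun\rho+\dive(\rho\nabla\phi)=0,\\[1mm]
-c\dun\phi+\frac12|\nabla\phi|^2-K(\rho)\Delta\rho-\frac12K'(\rho)|\nabla\rho|^2+g(\rho)=0.
\end{array}
\right.
\end{equation}
With $G(\rho)=\int_{\rho_0}^\rho g$, these are formally the equations for critical points of $E-cP$,
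where the energy and the momentum are
\begin{equation*}
E(\rho,\phi)=\int_{\R^2}\frac{K(\rho)|\nabla\rho|^2+\rho|\nabla\phi|^2}{2}+G(\rho)\,dx,\qquad
P(\rho,\phi)=\int_{\R^2}(\rho-\rho_0)\dun\phi\,dx.
\end{equation*}

\paragraph{Earlier constructions}
When $K$ is proportional to $1/\rho$, \eqref{EK} is the hydrodynamic form of a nonlinear
Schr\"odinger equation. In that setting, minimizers of the energy at fixed momentum were obtained by
B\'ethuel, Gravejat and Saut \cite{BGS} for the Gross-Pitaevskii equation, and by Chiron and
Mari\c{s} \cite{CM} for general nonlinearities. Planar Gross-Pitaevskii waves of every subsonic
speed were recently constructed by Gui, Lai, Qin and Wei \cite{GLQW}.

For general $K$ the problem is quasilinear, and the existence of small waves is due to Audiard
\cite{Aud}. His proof, modeled on \cite{BGS}, minimizes an energy with a fourth order regularization
on large tori, removes the regularization, and lets the period go to infinity by means of a profile
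decomposition. The required strict subadditivity comes from a reflection argument and from the
solitary waves of the KP-I equation. Vassenet \cite{Vas} showed that the rescaled minimizers
converge, along subsequences, to KP-I ground states. Chiron \cite{Chi} built a smooth branch of
solutions of \eqref{TW} with speeds close to $c_s$ by a fixed point argument. That construction rests
on the nondegeneracy of the KP-I lump, and does not identify the waves as minimizers. Our purpose is
to give an elementary proof of the main theorem of \cite{Aud}.

\subparagraph{Modified energy and main result}
As in \cite{Aud}, the energy is modified away from $\rho_0$ to make it finite and coercive. Let
$\chi\in C^\infty(\R)$ be nondecreasing, with $\chi(\rho)=\rho$ near $\rho_0$, $\chi=\rho_0/2$ on
$(-\infty,\rho_0/2]$ and $\chi=2\rho_0$ on $[2\rho_0,\infty)$. Let $\wG\in C^\infty(\R)$ satisfy
\begin{equation*}
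\wG=G\text{ near }\rho_0,\qquad \wG(\rho)\gtrsim(\rho-\rho_0)^2,\qquad
|\wG'(\rho)|\lesssim|\rho-\rho_0|.
\end{equation*}
Any such choice is allowed. For $\rho\in\rho_0+H^1$ and $\phi\in\dot H^1:=\{\phi\in
L^2_{\rm loc}:\nabla\phi\in L^2\}$ we set
\begin{gather*}
\wE(\rho,\phi)=\int_{\R^2}\frac{K(\chi(\rho))|\nabla\rho|^2+\chi(\rho)|\nabla\phi|^2}{2}
+\wG(\rho)\,dx,\\
\Em(p)=\inf\big\{\wE(\rho,\phi):\ (\rho,\phi)\in(\rho_0+H^1)\times\dot H^1,\ P(\rho,\phi)=p\big\}.
\end{gather*}

\begin{theo}[{\cite[Theorem 1.1]{Aud}}]\label{main}
Assume that $\Gamma:=3+\rho_0g''(\rho_0)/g'(\rho_0)\neq0$. There exist $p_0,\alpha,\beta>0$ such
that for $0\leq p\leq p_0$ the infimum $\Em(p)$ is attained. Every minimizer $(\rho_p,\phi_p)$
satisfies $\rho_p-\rho_0,\ \nabla\phi_p\in\bigcap_{j\geq0}H^j$ and solves \eqref{TW} for some
$c_p>0$, with
\begin{gather}
c_sp-\beta p^3\leq\Em(p)=E(\rho_p,\phi_p)\leq c_sp-\alpha p^3,\label{mainE}\\
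c_s-\beta p^2\leq c_p\leq c_s-\alpha p^2.\label{mainc}
\end{gather}
\end{theo}

\begin{rmq}
The regularity of $\phi_p$ is a statement about its gradient, as in the proof in \cite{Aud} and the
restatement in \cite[Theorem 1]{Vas}. For $p=0$ the minimizers are the constant states and one takes
$c_0=c_s$, so we assume $p>0$ from now on.
\end{rmq}

\subparagraph{Rescaling}
Divide $\rho$ and $\chi$ by $\rho_0$, $\phi$ and $c$ by $c_s$, $g$ by $c_s^2$, $K$ by
$c_s^2/\rho_0$, and $G,\wG$ by $\rho_0c_s^2$. This preserves \eqref{TW}, divides the energies by
$\rho_0c_s^2$ and the momentum by $\rho_0c_s$, and leaves $\Gamma$ unchanged. We may therefore assume
\begin{equation*}
\rho_0=c_s=g'(1)=1,\qquad \Gamma=3+g''(1).
\end{equation*}

\subparagraph{Idea of proof}
There are three ingredients.
\begin{itemize}
\item Under a dilation of $(\rho,\nabla\phi)$ in the plane, the capillary energy is invariant,
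whereas the rest of the energy scales like the momentum. Hence $\wE-\frac{\Em(p)}{p}P$ is nonnegative
on the set $\{\wE\leq\Em(p)\}$, and vanishes there only at the constant state and at the minimizers.
With one cut-off, this shows that any nontrivial weak limit of a minimizing sequence is a minimizer.
The same scaling deduces \eqref{mainc} from \eqref{mainE}.
\item After completing a square, $\wE-P$ is a sum of two nonnegative terms and a cubic remainder.
This provides a nontrivial weak limit. It also gives $P\leq\wE+C\wE^3$ for all states, and not only
for solutions of \eqref{TW}.
\item The mass equation is a fixed point problem for the velocity, which is contractive in
$H^{1/2}$. Thus $\nabla\phi\in L^4$, and minimizers are smooth without any regularization.
\end{itemize}
Several of the devices are borrowed. The variational problem and the long wave scaling of the test
function are those of \cite{BGS,Aud}. Obtaining strict subadditivity by scaling, and excluding
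vanishing through a subcritical norm, go back to Lions \cite{Lions}. Concluding from a single nonzero
weak limit is in the spirit of Brezis and Lieb \cite{BL}, and the dilation invariance of the planar
Dirichlet integral is exploited in \cite{BL,CM}. Inequality \eqref{aniso} is a variant of the
anisotropic Sobolev inequality used for KP-I by de Bouard and Saut \cite{dBS}. The contraction adapts
to $H^{1/2}$ the argument of Meyers \cite{Mey}. The change of unknown $\Phi$ below is usual for
quasilinear Schr\"odinger equations \cite{CJ}, and the unconstrained functional \eqref{free} has an
analogue for water waves \cite{BGSW}.

\subparagraph{Plan of the paper}
Section \ref{secell} shows that weak solutions of small energy are smooth. Section \ref{secE}
contains the scaling inequality and the bounds on $\Em$. Minimizers are constructed in section
\ref{secmin}. In section \ref{secspeed} we estimate their speed and conclude.

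\subparagraph{Notations and standard tools}
We write $A\lesssim B$ when $A\leq CB$ with $C$ depending only on $K,\chi,\wG$, and $A\sim B$ when
$A\lesssim B\lesssim A$. The norm of $L^q(\R^2)$ is $\|\cdot\|_q$, the unitary Fourier transform of
$f$ is $\widehat f$, and $B_R$ is the disc of radius $R$ centered at $0$. We use only textbook
results: the Sobolev, Poincar\'e-Wirtinger and Hausdorff-Young inequalities, Rellich's theorem, and
Moser's composition rule. The latter says that $\mathcal F(w)\in H^j$ if $w\in H^j\cap L^\infty$,
$j\in\mathbb N$, and $\mathcal F$ is smooth with $\mathcal F(0)=0$ (see \cite[Chapter 13, \S3]{Tay}).

\section{An elliptic estimate in the energy space}\label{secell}
We take as unknowns $r=\rho-1$ and $u=\nabla\phi$.

\begin{define}
We set $\Lc=\nabla\dot H^1$ and $X=H^1\times\Lc$. Equivalently, $\Lc$ is the closed subspace of
$L^2(\R^2;\R^2)$ made of the fields such that $\widehat u(\xi)$ is parallel to $\xi$ a.e. The
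orthogonal projection on $\Lc$ is the Fourier multiplier $\Pi$ with symbol $\xi\otimes\xi/|\xi|^2$.
\end{define}

Let $a(r)=\chi(1+r)$, $k(r)=K(\chi(1+r))$ and $W(r)=\wG(1+r)$. Then $a'$ and $k'$ have compact
support, and
\begin{equation*}
\tfrac12\leq a\leq2,\qquad k\sim1,\qquad W(r)\sim r^2,\qquad |W'(r)|\lesssim|r|.
\end{equation*}
For $U=(r,u)\in X$ we have $P(U)=\int ru_1$ and $\wE(U)=\int e(U)=D(U)+T(U)+V(U)$, where
\begin{gather}
e(U)=\tfrac12k(r)|\nabla r|^2+\tfrac12a(r)|u|^2+W(r)\sim|\nabla r|^2+|u|^2+r^2,\label{density}\\
D(U)=\frac12\int k(r)|\nabla r|^2,\qquad T(U)=\frac12\int a(r)|u|^2,\qquad V(U)=\int W(r).\nonumber
\end{gather}
The function $\Phi(r)=\int_0^r\sqrt{k}$ is a smooth bi-Lipschitz diffeomorphism of $\R$, and
$D(U)=\frac12\|\nabla\Phi(r)\|_2^2$. We shall see that minimizers solve, in the sense of
distributions,
\begin{gather}
\Pi\big(a(r)u-c\,r e_1\big)=0,\label{EL1}\\
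\Delta\Phi(r)=k(r)^{-1/2}\big(W'(r)+\tfrac12a'(r)|u|^2-cu_1\big).\label{EL2}
\end{gather}

We first recall two product rules. With $\delta_hv=v(\cdot+h)-v$, Plancherel's theorem gives
\begin{equation}\label{gagliardo}
[v]^2:=\int_{\R^2}\|\delta_hv\|_2^2\,\frac{dh}{|h|^3}=C_0\int_{\R^2}|\xi||\widehat v|^2d\xi,
\quad\text{since }\int_{\R^2}|e^{ih\cdot\xi}-1|^2\frac{dh}{|h|^3}=C_0|\xi|.
\end{equation}
We equip $H^{1/2}$ with the norm $\|v\|_2+[v]$. Sobolev's inequality reads $\|v\|_4\lesssim[v]$.

\begin{lemma}\label{product}
If $b\in L^\infty$ differs from a constant by an $H^1$ function, then
\begin{equation*}
\|bv\|_{H^{1/2}}\leq\big(\|b\|_\infty+C\|\nabla b\|_2\big)\|v\|_{H^{1/2}}.
\end{equation*}
Moreover, the product of two $H^1$ functions belongs to $H^{1/2}$.
\end{lemma}
\begin{proof}
For $f\in H^1$, Sobolev's inequality and \eqref{gagliardo} give
\begin{equation*}
\int\|\delta_hf\|_4^2\frac{dh}{|h|^3}\lesssim
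\iint|\xi|\,|e^{ih\cdot\xi}-1|^2|\widehat f(\xi)|^2\,d\xi\frac{dh}{|h|^3}=C_0\|\nabla f\|_2^2.
\end{equation*}
Both claims follow by taking the $L^2(|h|^{-3}dh)$ norm in
\begin{align*}
\|\delta_h(bv)\|_2&\leq\|b\|_\infty\|\delta_hv\|_2+\|v\|_4\|\delta_hb\|_4,\\
\|\delta_h(f_1f_2)\|_2&\leq\|f_1\|_4\|\delta_hf_2\|_4+\|f_2\|_4\|\delta_hf_1\|_4.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{regularity}
There exists $\eta>0$ with the following property. If $U=(r,\nabla\phi)\in X$ solves
\eqref{EL1}--\eqref{EL2} with $|c|\leq1$ and $\wE(U)\leq\eta$, then
$\|r\|_\infty\lesssim\wE(U)^{1/2}$ and $r,\nabla\phi\in\bigcap_jH^j$. Moreover $(1+r,\phi)$ solves
\eqref{TW}, and $E(1+r,\phi)=\wE(U)$.
\end{prop}
\begin{proof}
\textbf{The uniform bound.} Let $b=1-a(r)/2$ and $Lv=\Pi(bv)$. Since $\Pi u=u$, \eqref{EL1} reads
\begin{equation*}
u=Lu+\tfrac c2\,\Pi(re_1).
\end{equation*}
We have $0\leq b\leq3/4$ and $\|\nabla b\|_2\lesssim\sqrt\eta$, and $\Pi$ has norm one on $L^2$ and on
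$H^{1/2}$. By lemma \ref{product}, for $\eta$ small, $L$ has norm at most $7/8$ on both spaces. Hence
$u=\frac c2\sum_{j\geq0}L^j\Pi(re_1)$ in $L^2$, the series converges in $H^{1/2}$, and
\begin{equation*}
\|u\|_4\lesssim\|u\|_{H^{1/2}}\lesssim\|r\|_{H^{1/2}}\lesssim\wE(U)^{1/2}.
\end{equation*}
The right hand side of \eqref{EL2} thus has $L^2$ norm $\lesssim\wE(U)^{1/2}$, so that
\begin{equation*}
\|r\|_\infty\lesssim\|\Phi(r)\|_\infty\lesssim\|\Phi(r)\|_{H^2}\lesssim\wE(U)^{1/2}.
\end{equation*}
For $\eta$ small, $\rho=1+r$ takes its values in an interval where $\chi(\rho)=\rho$ and $\wG=G$.
In particular $E=\wE$.

\textbf{Smoothness.} As $\Phi(r)\in H^2\subset L^\infty\cap W^{1,4}$, we have $r\in H^2$. We expand
$\Delta\Phi(r)$ in \eqref{EL2}, and test \eqref{EL1} against $\nabla(\zeta/\rho)$ with
$\zeta\in C_c^\infty$. This gives
\begin{equation}\label{semilinear}
\Delta r=\frac{g(\rho)+\frac12|u|^2-cu_1-\frac12K'(\rho)|\nabla r|^2}{K(\rho)},\qquad
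\dive u=\frac{c\dun r-u\cdot\nabla r}{\rho},
\end{equation}
which is \eqref{TW}. Set $w=(r,\nabla r,u)$. The right hand sides of \eqref{semilinear} are sums of
terms $F(r)w_i$ and $F(r)w_iw_l$ with $F$ smooth. If they belong to $H^s$, $s\geq0$, then
$w\in H^{s+1}$, because $u$ is a gradient. Since $w\in L^2\cap L^4$, they belong to $L^2$, and so
$w\in H^1$. By lemma \ref{product} they then belong to $H^{1/2}$, and so
$w\in H^{3/2}\subset L^\infty$. Moser's rule now shows that $w\in H^j$ implies $w\in H^{j+1}$ for
every $j\geq1$.
\end{proof}

\section{Properties of the minimal energy}\label{secE}
We start with the effect of scaling.

\begin{lemma}\label{scaling}
For $U\in X$ with $P(U)>0$, and for all $\lambda,\mu>0$,
\begin{equation}\label{scal}
\Em\big(\lambda\mu P(U)\big)\leq D(U)+\lambda\big(V(U)+\mu^2T(U)\big).
\end{equation}
\end{lemma}
\begin{proof}
The state $(r,\mu u)(\cdot/\sqrt\lambda)\in X$ has momentum $\lambda\mu P(U)$, and its energy is the
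right hand side.
\end{proof}

The lower bound on $\Em$ is a consequence of an inequality that holds on the whole of $X$.

\begin{prop}\label{lower}
For every $U=(r,u)\in X$,
\begin{equation}\label{PE}
P(U)-\wE(U)\lesssim\|r\|_3^3\qquad\text{and}\qquad P(U)-\wE(U)\lesssim\wE(U)^3.
\end{equation}
In particular, there exists $\beta_0>0$ such that $\Em(p)\geq p-\beta_0p^3$ for all $p>0$.
\end{prop}
\begin{proof}
We may assume $r\neq0$. Let $f=r/a(r)$, so that $|f|\sim|r|$ and $|\nabla f|\lesssim|\nabla r|$.
Completing the square,
\begin{equation*}
e(U)-ru_1=\frac{a(r)}2|u-fe_1|^2+\frac{k(r)}2|\nabla r|^2+\Big(W(r)-\frac{r^2}{2a(r)}\Big).
\end{equation*}
The last bracket is $O(|r|^3)$: near $0$ by Taylor's formula, and elsewhere because both of its terms
are $O(r^2)$. As $\widehat u(\xi)$ is parallel to $\xi$, we have
$|\widehat u-\widehat fe_1|\geq|\xi_2||\widehat f|/|\xi|$. Therefore, for some constant $\kappa>0$,
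\begin{equation}\label{square}
\wE(U)-P(U)\geq\kappa Q-C\|f\|_3^3,\qquad Q:=\int\omega|\widehat f|^2d\xi,\quad
\omega(\xi):=|\xi|^2+\frac{\xi_2^2}{|\xi|^2}.
\end{equation}
The first inequality in \eqref{PE} follows. Next, for $t>0$, polar coordinates give
\begin{equation*}
\int_{\R^2}\frac{d\xi}{(t+\omega)^3}=\frac14\int_0^{2\pi}\frac{d\vartheta}{(t+\sin^2\vartheta)^2}
\lesssim\int_0^\infty\frac{d\vartheta}{(t+\vartheta^2)^2}\lesssim t^{-3/2}.
\end{equation*}
By the inequalities of Hausdorff-Young and H\"older,
\begin{equation*}
\|f\|_3^2\lesssim\|\widehat f\|_{3/2}^2\leq\|(t+\omega)^{-1/2}\|_6^2\,
\|(t+\omega)^{1/2}\widehat f\|_2^2\lesssim t^{-1/2}\big(t\|f\|_2^2+Q\big).
\end{equation*}
The choice $t=Q/\|f\|_2^2$ yields
\begin{equation}\label{aniso}
\|f\|_3^3\lesssim\|f\|_2^{3/2}Q^{3/4}.
\end{equation}
We insert this in \eqref{square} and use Young's inequality to get
$P(U)-\wE(U)\lesssim\|f\|_2^6\lesssim\wE(U)^3$.

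Along a minimizing sequence this gives $p\leq\Em(p)+\beta_0\Em(p)^3$. The last claim follows if
$\Em(p)\leq p$, and is trivial otherwise.
\end{proof}

The assumption on $\Gamma$ is only needed for the upper bound.

\begin{prop}\label{upper}
If $\Gamma\neq0$, there exist $p_1,\alpha>0$ such that $\Em(p)\leq p-\alpha p^3$ for $0<p\leq p_1$.
\end{prop}
\begin{proof}
There exists $\psi\in C_c^\infty(\R^2)$ with $\int(\dun\psi)^3\neq0$. For instance, take a nonzero
$\zeta\geq0$ in $C_c^\infty(-1,1)$, and define $\psi$ by
$\dun\psi=(2\zeta(2x_1)-\zeta(x_1-3))\zeta(x_2)$. After multiplying $\psi$ by a large constant of
suitable sign, we have
\begin{equation*}
I:=\int_{\R^2}\frac12(\partial_2\psi)^2+\frac{K(1)}2(\dun^2\psi)^2+\frac\Gamma6(\dun\psi)^3\,dx<0.
\end{equation*}
For $\varepsilon>0$ small, let $\phi(x)=\varepsilon\psi(\varepsilon x_1,\varepsilon^2x_2)$ and
$U=(r,u)=(\dun\phi,\nabla\phi)$. Then $P(U)=\varepsilon\|\dun\psi\|_2^2$, and uniformly in $x$
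\begin{equation*}
r=u_1=O(\varepsilon^2),\qquad u_2,\ \dun r=O(\varepsilon^3),\qquad\partial_2r=O(\varepsilon^4).
\end{equation*}
Near $0$ we have $a(r)=1+r$ and $W(r)=\frac12r^2+\frac16g''(1)r^3+O(r^4)$. Hence
\begin{equation*}
e(U)-ru_1=\frac12u_2^2+\frac{K(1)}2(\dun r)^2+\frac\Gamma6r^3+O(\varepsilon^8).
\end{equation*}
The support of $U$ has area $O(\varepsilon^{-3})$, so
$\wE(U)-P(U)=\varepsilon^3I+O(\varepsilon^5)$. It remains to take
$\varepsilon=p/\|\dun\psi\|_2^2$.
\end{proof}

\section{Existence of minimizers on the plane}\label{secmin}
In this section $p>0$ is fixed, and we set
\begin{equation*}
m=\Em(p),\qquad S(U)=\wE(U)-\frac mpP(U)=\int\sigma(U),\qquad\sigma(U)=e(U)-\frac mp\,ru_1.
\end{equation*}

\begin{lemma}\label{positive}
Let $U\in X\setminus\{0\}$ satisfy $\wE(U)\leq m$. Then either $S(U)>0$, or $U$ is a minimizer for
$\Em(p)$. In particular $S\geq0$ on $\{\wE\leq m\}$.
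\end{lemma}
\begin{proof}
Let $q=P(U)$. If $q\leq0$, then $S(U)\geq\wE(U)>0$. If $q>0$, neither $r$ nor $u$ is zero, so $D(U)$
and $T(U)$ are positive. There are three cases.
\begin{itemize}
\item If $q<p$, \eqref{scal} with $(\lambda,\mu)=(p/q,1)$ gives $m<\frac pq\wE(U)$, that is $S(U)>0$.
\item If $q>p$, \eqref{scal} with $(\lambda,\mu)=(1,p/q)$ gives $m<\wE(U)$, which is excluded.
\item If $q=p$, then $U$ is a minimizer and $S(U)=0$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{existence}
If $\Em(p)<p$, the infimum $\Em(p)$ is attained.
\end{prop}
\begin{proof}
Let $U_n=(r_n,u_n)$ satisfy $P(U_n)=p$ and $\wE(U_n)\to m$. This sequence is bounded in $X$, and
$S(U_n)\to0$. In this proof constants may depend on $p$.

\textbf{1. A nonzero weak limit.} By \eqref{PE}, $\liminf\|r_n\|_3^3\gtrsim p-m>0$. We tile the plane
by unit squares $\Omega$ and use Sobolev's inequality on each of them:
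\begin{equation*}
\|r_n\|_3^3\leq\sup_\Omega\|r_n\|_{L^3(\Omega)}\sum_\Omega\|r_n\|_{L^3(\Omega)}^2
\lesssim\sup_\Omega\|r_n\|_{L^3(\Omega)}\|r_n\|_{H^1}^2.
\end{equation*}
After translating $U_n$, we may thus assume $\liminf\|r_n\|_{L^3(B_1)}>0$. Up to an extraction,
$U_n\rightharpoonup U=(r,u)$ in $X$, and by Rellich's theorem $r_n\to r$ in $L^3_{\rm loc}$ and a.e.
In particular $U\neq0$.

As $a$ and $k$ are bounded and continuous, $\sqrt{a(r_n)}\,u_n\rightharpoonup\sqrt{a(r)}\,u$ and
$\sqrt{k(r_n)}\,\nabla r_n\rightharpoonup\sqrt{k(r)}\,\nabla r$ in $L^2$. Fatou's lemma applies to
$W(r_n)$, and $\int_{B_R}r_nu_{n,1}\to\int_{B_R}ru_1$. Hence, for every $R$,
\begin{equation}\label{lsc}
\int_{B_R}e(U)\leq\liminf_n\int_{B_R}e(U_n),\qquad
\int_{B_R}\sigma(U)\leq\liminf_n\int_{B_R}\sigma(U_n).
\end{equation}
Thus $0<\wE(U)\leq m$. By lemma \ref{positive}, it suffices to prove $S(U)\leq0$.

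\textbf{2. The cut-off.} Let $J\geq1$ be an integer. The $J$ annuli $A_R=B_{2R}\setminus B_R$ with
$R\in\{2^J,\dots,2^{2J-1}\}$ are disjoint. So there is one such radius $R=R_J$, and a subsequence
depending on $J$, along which
\begin{equation*}
\int_{A_R}e(U_n)\leq\wE(U_n)/J\lesssim1/J.
\end{equation*}
Write $u_n=\nabla\phi_n$, where $\phi_n$ has mean zero on $A_R$. Let $\theta$ be smooth, with
$0\leq\theta\leq1$, $\theta=0$ on $B_R$, $\theta=1$ outside $B_{2R}$ and $|\nabla\theta|\lesssim1/R$.
We set
\begin{equation*}
Z_n=\big(\theta r_n,\nabla(\theta\phi_n)\big)\in X.
\end{equation*}
The Poincar\'e-Wirtinger inequality $\|\phi_n\|_{L^2(A_R)}\lesssim R\|u_n\|_{L^2(A_R)}$ and
\eqref{density} give $\int_{A_R}e(Z_n)\lesssim1/J$. Moreover $Z_n=0$ on $B_R$, $Z_n=U_n$ outside
$B_{2R}$, and $|\sigma|\lesssim e$. Therefore, uniformly in $n$,
\begin{align}
\wE(Z_n)&=\wE(U_n)-\int_{B_R}e(U_n)+O(1/J),\label{cutE}\\
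S(Z_n)&=S(U_n)-\int_{B_R}\sigma(U_n)+O(1/J).\label{cutS}
\end{align}

\textbf{3. Conclusion.} By \eqref{lsc} and \eqref{cutE},
$\limsup_n\wE(Z_n)\leq m-\int_{B_{R_J}}e(U)+C/J$. This is less than $m$ when $J$ is large, since
$\wE(U)>0$. For such $J$, lemma \ref{positive} gives $S(Z_n)\geq0$ for $n$ large. Then \eqref{lsc},
\eqref{cutS} and $S(U_n)\to0$ imply
\begin{equation*}
\int_{B_{R_J}}\sigma(U)\leq C/J.
\end{equation*}
Letting $J\to\infty$, we obtain $S(U)\leq0$.
\end{proof}

\section{A Pohozaev identity and the speed}\label{secspeed}
The equations satisfied by a minimizer and the bounds on its speed also come from \eqref{scal}.

\begin{prop}\label{speed}
Let $p>0$, let $U=(r,u)$ be a minimizer for $\Em(p)$, and set $c=2T(U)/p>0$. Then $U$ solves
\eqref{EL1}--\eqref{EL2}, it satisfies the Pohozaev identity $T(U)=V(U)$, and
\begin{equation}\label{cbound}
\Em(2p)-\Em(p)\leq cp\leq\Em(p).
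\end{equation}
\end{prop}
\begin{proof}
By \eqref{scal} with $\lambda=1$, the functional
\begin{equation}\label{free}
D+V+\frac{p^2}{P^2}\,T
\end{equation}
is at least $\Em(p)$ on $\{P>0\}$, with equality at $U$. Let $U_t$ be a curve through $U$ along which
$D,V,T,P$ are differentiable. The derivative of \eqref{free} at $t=0$ vanishes, which means
$\frac{d}{dt}(\wE-cP)(U_t)|_{t=0}=0$. The curves $U_t=(r,u+tv)$ with $v\in\Lc$ give \eqref{EL1}.
Next take $U_t=(r_t,u)$ with $\Phi(r_t)=\Phi(r)+t\zeta$ and $\zeta\in C_c^\infty$. Then $D(U_t)$ is
quadratic in $t$. The derivative $\partial_tr_t=\zeta/\sqrt{k(r_t)}$ is bounded with fixed compact
support, so $V,T,P$ can be differentiated under the integral sign. This gives \eqref{EL2}.

By \eqref{scal} with $\lambda=1/\mu$, the function $\mu\mapsto V(U)/\mu+\mu T(U)$ is minimal at
$\mu=1$. Hence $T(U)=V(U)$, and $cp=T(U)+V(U)=\Em(p)-D(U)\leq\Em(p)$. Finally, \eqref{scal} with
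$(\lambda,\mu)=(2,1)$ gives
\begin{equation*}
\Em(2p)\leq D(U)+2cp=\Em(p)+cp.\qedhere
\end{equation*}
\end{proof}

\subparagraph{End of proof of theorem \ref{main}}
Let $p_0=\min(p_1,\eta)$, $\beta=8\beta_0$ and $0<p\leq p_0$. By propositions \ref{lower} and
\ref{upper},
\begin{equation*}
p-\beta p^3\leq\Em(p)\leq p-\alpha p^3<p,
\end{equation*}
so the infimum is attained by proposition \ref{existence}. By proposition \ref{speed}, any minimizer
solves \eqref{EL1}--\eqref{EL2} for some $c_p>0$ such that
\begin{equation*}
(2p-8\beta_0p^3)-p\leq c_p\,p\leq p-\alpha p^3.
\end{equation*}
This is \eqref{mainc}. Since $0<c_p<1$ and $\Em(p)\leq\eta$, proposition \ref{regularity} applies.
The minimizer therefore has the stated regularity, solves \eqref{TW}, and satisfies
$E(\rho_p,\phi_p)=\Em(p)$, which completes \eqref{mainE}.\qed

\begin{rmq}
The bounds $p^2\lesssim\|\rho_p-1\|_\infty\lesssim\sqrt p$ of \cite{Aud} are also recovered. The upper
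one is in proposition \ref{regularity}. For the lower one, \eqref{PE} gives
$\alpha p^3\lesssim\|\rho_p-1\|_3^3\lesssim p\,\|\rho_p-1\|_\infty$.
\end{rmq}

\end{document}
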